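\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\frakn}{\mathfrak{n}}
\newcommand{\frakp}{\mathfrak{p}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
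\DeclareMathOperator{\GU}{GU}

\begin{document}
\title[K3 surfaces over an arbitrary base]
{K3 surfaces with a symplectic automorphism of order 11 over an arbitrary base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dolgachev and Keum found the five finite groups of order divisible by 11 that act symplectically on K3 surfaces over algebraically closed fields. We solve the same problem over every connected scheme $S$. An action exists only if $11=0$ on $S$. The groups $C_{11}$, $11:5$, $L_2(11)$ and $M_{11}$ then always occur, while $M_{22}$ occurs exactly when $-1$ is a square on $S$. We compute the universal deformation ring of every such action. We also remove the symplectic hypothesis when $6$ is invertible on $S$ and $11$ is not.
\end{abstract}
\maketitle

\section{Introduction}

A \emph{K3 surface over a scheme} $S$ is a smooth proper $S$-scheme $X$ whose geometric fibres are K3 surfaces. An $S$-automorphism $g$ of $X$ acts on the direct image of $\Omega^2_{X/S}$ as multiplication by a unit $\lambda(g)\in\calO(S)$. We say that $g$ is \emph{symplectic} if $\lambda(g)=1$. All group actions on K3 surfaces in this paper are faithful.

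Let $G$ be a finite group of order divisible by 11 acting symplectically on a K3 surface over an algebraically closed field. Dolgachev and Keum \cite{DK} proved that the characteristic is 11 and that $G$ is one of
\begin{equation}\label{five}
C_{11},\quad 11:5,\quad L_2(11),\quad M_{11},\quad M_{22}.
\end{equation}
They also proved that the surface is a torsor of one of the elliptic surfaces
\begin{equation}\label{Yc}
Y_c:\ y^2=x^3+cx+t^{11}-t,\qquad g:(t,x,y)\mapsto(t+1,x,y).
\end{equation}
(Their surface $X_\varepsilon$ is $Y_c$ with $c=-\varepsilon^2/3$.) The two Mathieu groups were realized by Kond\=o \cite{Ko}. Since then Sch\"utt \cite{Sch} has found the generic Picard number, and Keum \cite{Ke} the possible orders of automorphisms. Ohashi and Sch\"utt \cite{OS} have completed the list of symplectic groups in characteristic 11, and Friesen \cite{Fr} has shown that the maximal ones have no non-symplectic extensions on the superspecial surface. The analogous classification in characteristic 7 is due to Wang and Zheng \cite{WZ}.

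These classifications are over algebraically closed fields. For an action over a general base they show that 11 is locally nilpotent, but they do not say which fields, or which rings such as $\bbZ/11^n$, carry the action. Our main theorem settles this for every base.

\begin{theorem}\label{main}
Let $S$ be a non-empty connected scheme and $G$ a finite group of order divisible by $11$. Then $G$ acts symplectically on some K3 surface over $S$ if and only if $11=0$ in $\calO(S)$ and one of the following holds.
\begin{itemize}
\item[(i)] $G$ is isomorphic to $C_{11}$, $11:5$, $L_2(11)$ or $M_{11}$.
\item[(ii)] $G\cong M_{22}$ and $-1$ is a square in $\calO(S)$.
\end{itemize}
\end{theorem}

The equality $11=0$ is stronger than the absence of such actions in characteristic 0. The subgroup $M_{21}$ of $M_{22}$ has no symplectic action in characteristic 0 either, yet it has one over a ring of characteristic $11^n$ for every $n$ (Remark \ref{tame}).

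We deduce Theorem \ref{main} from a description of all families through a given action. Let $k$ be algebraically closed of characteristic 11, with ring of Witt vectors $W$. Let $\Phi$ be the 11th cyclotomic polynomial, $\zeta$ a root of $\Phi$, and put
$$\Lambda=W[\zeta],\qquad \pi=\zeta-1.$$
For a K3 surface $X$ over $k$ and $G\subset\Aut(X)$, let $R_G$ be the universal deformation ring of the pair $(X,G)$ over $W$. The deformed action is not required to be symplectic.

\begin{theorem}\label{rings}
Let $G$ be a finite group acting symplectically on a K3 surface $X$ over $k$, and let $g\in G$ have order $11$. Then $\Phi(\lambda(g))=0$ in $R_G$, so that $\zeta\mapsto\lambda(g)$ makes $R_G$ a $\Lambda$-algebra. The universal deformation is a projective K3 surface over $R_G$. One of the following holds.
\begin{itemize}
\item[(i)] $\Pic(X)^g\cong U$ and $(X,g)\cong(Y_c,g)$ for some $c\in k$. If $\tilde c\in W$ lifts $c$, then
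$$R_G\cong\begin{cases}
\dfrac{\Lambda[[u-\tilde c,\,a,\,b]]}{\bigl(ab,\ a(\pi-ua^{10}),\ b(\pi-ub^{10})\bigr)}&\text{for } G=C_{11},\\[2.5ex]
k[[a,b]]/(ab)&\text{for } G=11:5,\ L_2(11).
\end{cases}$$
The elliptic pencil of $Y_c$ extends exactly over the locus $b=0$.
\item[(ii)] $\Pic(X)^g\cong U(11)$ and
$$R_G\cong\begin{cases}
\Lambda[[w]]&\text{for } G=C_{11},\\
k[[w]]&\text{for } G=11:5,\ L_2(11),\\
k&\text{for } G=M_{11},\ M_{22}.
\end{cases}$$
\end{itemize}
\end{theorem}

The component $a=b=0$ in (i) is not new. Matsumoto \cite{Ma} observed that members of one of the families of Oguiso and Zhang \cite{OZ} reduce to the surfaces \eqref{Yc}. What we add to (i) is the other two components and the proof that the displayed ring is the whole deformation ring.

Since $R_G$ also controls non-symplectic deformations, we can drop the symplectic hypothesis.

\begin{theorem}\label{all}
Let $S$ be a connected scheme on which $6$ is invertible and $11$ is not. A finite group $G$ of order divisible by $11$ acts on some K3 surface over $S$ if and only if one of the following holds.
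\begin{itemize}
\item[(i)] $G$ is cyclic of order dividing $66$, the polynomial $\Phi$ has a root in $\calO(S)$, and so does $T^2+T+1$ if $3$ divides $\#G$.
\item[(ii)] $11=0$ in $\calO(S)$, and $G$ embeds in $L_2(11)\times C_2$, $\PGL_2(\bbF_{11})$ or $M_{11}$.
\item[(iii)] $11=0$ and $-1$ is a square in $\calO(S)$, and $G$ embeds in $M_{22}$ or $\GU_2(11)/(\pm1)$.
\end{itemize}
\end{theorem}

The results of \cite{DK} are used as input. We quote them with the numbering of the arXiv version.

\bigskip
{\it Notation}

\medskip
The symbols $k,W,\Lambda,\zeta,\pi,\Phi$ keep the meaning given above, $p=11$, and $\sigma$ is the Frobenius automorphism of $k$ or $W$.

A \emph{test ring} is an Artinian local $W$-algebra $A$ with residue field $k$. Its maximal ideal is $\frakm_A$. The ring of dual numbers is $k[\delta]$.

$U$ is the even unimodular lattice of rank 2, and $U(11)$ is $U$ with the form multiplied by 11. A \emph{root} is a vector of square $-2$.

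$V^G$ is the module of invariants, and $V_G$ is its orthogonal complement when $V$ is a lattice.

$C_n$ is cyclic of order $n$, $11:5$ is the non-abelian group of order 55, and $L_2(11)=\SL_2(\bbF_{11})/(\pm1)$. We write $R_g$ for $R_{\langle g\rangle}$.

\section{The surfaces $Y_c$ and their deformations}

We use the following facts about a K3 surface $X$ over $k$ \cite{De}. Its deformation functor $\Def_X$ on test rings is pro-represented by a power series ring over $W$, and deformations have no infinitesimal automorphisms. Hence $R_G$ pro-represents the functor of fixed points of $G$ on $\Def_X$. A line bundle $D$ lifts in at most one way, and the locus over which it lifts is defined by one equation. A regular 2-form identifies the tangent space $\Def_X(k[\delta])$ with $H^1(X,\Omega^1_X)$, and $D$ lifts along $\xi$ if and only if $\xi\cdot c_1(D)=0$.

On $Y_c$ let $F$ be a fibre and $E$ the zero section. Put $e=[F]$ and $f=[F+E]$, so that $e^2=f^2=0$ and $e\cdot f=1$. The homogeneous Weierstrass coefficients of $Y_c$ are $ct_0^8$ and $t_0t_1^{11}-t_0^{11}t_1$. Let $K$ be the stabilizer of the second form in $\GL_2(k)$, divided by $\pm1$. The following is essentially \cite[Lemma 2.6]{DK}.

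\begin{lemma}\label{K}
The automorphisms of $Y_c$ fixing $e$ and $f$ form the stabilizer of $ct_0^8$ in $K$. The group $K$ is isomorphic to $\GU_2(11)/(\pm1)$ and its elements are defined over $\bbF_{121}$. Its symplectic subgroup is $\SL_2(\bbF_{11})/(\pm1)$, of index $12$.
\end{lemma}

\begin{proof}
Such an automorphism preserves the fibration and $E$. So it is given by a linear substitution in $t_0,t_1$ and a scaling $(x,y)\mapsto(v^2x,v^3y)$. Using the weights $(1,1,4,6)$ we make $v=1$. The matrix is then unique up to sign, fixes both coefficients, and multiplies the 2-form by its determinant.

A matrix in $K$ preserves $\bbP^1(\bbF_{11})$, so it is $\mu M$ with $\mu\in k^*$ and $M\in\GL_2(\bbF_{11})$. The condition on it is $\mu^{12}\det M=1$. Thus $\mu^{120}=1$ and $\det(\mu M)=\mu^{-10}$. This gives the field of definition and the symplectic subgroup, and shows that $\#K=12\cdot660$. By loc.\ cit.\ $K$ contains $\GU_2(11)/(\pm1)$, which has the same order.
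\end{proof}

We lift $Y_c$ by means of the Kummer--Artin--Schreier polynomial of \cite{SOS},
$$P(t)=\frac{(1+\pi t)^{11}-1}{\pi^{11}}=\prod_{i=0}^{10}\Bigl(t-\frac{\zeta^i-1}{\pi}\Bigr)=t^{11}+\frac{11}{\pi}t^{10}+\cdots .$$
It satisfies $P(\zeta t+1)=P(t)$ and reduces to $t^{11}-t$ modulo $\pi$. Over the ring $B=\Lambda[[u-\tilde c]]$ we obtain the following deformation of $(Y_c,g)$:
\begin{equation}\label{J}
J:\ y^2=x^3+ux+P(t),\qquad g:(t,x,y)\mapsto(\zeta t+1,x,y).
\end{equation}
Its 2-form is $dx\wedge dt/2y$, so $\lambda(g)=\zeta$.

Next we twist $J$ by infinitesimal torsors, a construction which goes back to Artin \cite{Ar2}. Cover $\bbP^1_B$ by the $g$-invariant affine sets $V_0=\{t\ne\infty\}$ and $V_1=\bbP^1\setminus\{P=0\}$. The coordinate ring of $V_0\cap V_1$ is
$$D=B[t,1/P]=D_0\oplus Bt^{-1}\oplus D_1,$$
where $D_0=B[t]$ and $D_1$ consists of the functions of degree $\le-2$. Let $\res:D\to B$ be the coefficient of $t^{-1}$. Note that $\res\circ g^*=\zeta^{-1}\res$.

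Let $A$ be a test ring over $B$, and $\calK$ the sheaf on $\bbP^1$ of those sections of $J_A$ which reduce to the zero section modulo $\frakm_A$. The formal parameter $z=-x/y$ identifies the sections of $\calK$ over $V_0$, $V_1$ and $V_0\cap V_1$ with $\frakm_A\otimes D_0$, $\frakm_A\otimes D_1$ and $\frakm_A\otimes D$. They are added by the formal group law $+_J$. By successive approximation, each $z\in\frakm_A\otimes D$ has a unique expression
\begin{equation}\label{split}
z=z_0+_J(\tau/t)+_Jz_1,\qquad z_i\in\frakm_A\otimes D_i,\quad\tau\in\frakm_A.
\end{equation}
Since $\calK$ has a finite filtration with coherent quotients, our covering computes its cohomology. So $\tau\mapsto\tau/t$ is a bijection $\frakm_A\to H^1(\bbP^1,\calK)$.

Glue the parts of $J_A$ over $V_0$ and $V_1$ by the translation by $\tau/t$. The result is a deformation $J_A^\tau$ of the elliptic surface $Y_c$. An automorphism of $J_A$ which preserves the fibration, the zero section and the class of $\tau/t$ induces an automorphism of $J^\tau_A$. The two have the same $\lambda$, because translations preserve the 2-form.

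\begin{lemma}\label{twist}
\begin{itemize}
\item[(i)] If $c=0$ and $\pi=u=0$ in $A$, then $L_2(11)$ acts trivially on $H^1(\bbP^1,\calK)$. Hence its action lifts to every $J_A^\tau$.
\item[(ii)] There is an element $a\in B[[\tau]]$, equal to $\tau$ times a unit, such that $g$ lifts to $J_A^\tau$ with $\lambda(g)=\zeta$ whenever $a(\pi-ua^{10})=0$ in $A$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $\eta\in\bbF_{11}^*$ have order 5. The element
\begin{equation}\label{theta}
\theta:(t,x,y)\mapsto(\eta t,\eta^2x,\eta^3y)
\end{equation}
of $L_2(11)$ preserves the function $tz$, so it fixes every section $z=\tau/t$. The assertion follows because $L_2(11)$ is simple.

(ii) The decomposition \eqref{split}, carried out $\tau$-adically, gives
\begin{equation}\label{gamma}
g^*(\tau/t)=z_0+_J(\gamma(\tau)/t)+_Jz_1,\qquad z_i\in\tau D_i[[\tau]],\quad\gamma\in\tau B[[\tau]].
\end{equation}
The automorphism $g$ lifts whenever $\gamma(\tau)=\tau$. We find $\gamma$ from a logarithm, as in Stienstra's computation of formal Brauer groups \cite{St}.

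The logarithm of $+_J$ is $\log_Jz=\sum_{m\ge1}c_mz^m/m$, where
$$\sum c_mz^{m-1}dz=\frac{dx}{2y}=(1+2uz^4+3Pz^6+6u^2z^8+20uPz^{10}+\cdots)dz.$$
Here $c_m$ is a polynomial of weight $m-1$ in $u$ and $P$, which have weights 4 and 6. So $c_m$ is $g$-invariant and has degree at most $2m-2$ in $t$. It follows that $\res\log_J$ vanishes on $\tau D_0[[\tau]]$ and on $\tau D_1[[\tau]]$. Put $\ell(\tau)=\res\log_J(\tau/t)$. Applying $\res\log_J$ to \eqref{gamma} gives
\begin{equation}\label{functional}
\ell(\gamma(\tau))=\zeta^{-1}\ell(\tau).
\end{equation}
The coefficient of $t^{10}$ in $P$ is $11/\pi$. Therefore
$$\ell(\tau)\equiv\ell_0(\tau)+\frac{20u}{\pi}\tau^{11}\pmod{\tau^{12}},$$
where $\ell_0\in\tau+\tau^2B[\tau]$ has degree at most 10. By \eqref{functional} we have $\gamma=\zeta^{-1}\tau+\cdots$, so $\gamma^{11}\equiv\tau^{11}$ modulo $\tau^{12}$. Now \eqref{functional} becomes
$$\ell_0(\gamma)\equiv\zeta^{-1}\ell_0(\tau)-20\zeta^{-1}u\tau^{11}\pmod{\tau^{12}}.$$
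All terms lie in $B[[\tau]]$. Since $\ell_0(\gamma)-\ell_0(\tau)\in(\gamma-\tau)(1+\tau B[[\tau]])$, we get
$$\gamma-\tau\equiv-20u\tau^{11}\pmod{(\pi,\tau^{12})}.$$
If $c\ne0$, then $u$ is a unit. If $c=0$, then $\gamma\equiv\tau$ modulo $(\pi,u)$ by (i). In both cases $\gamma-\tau$ is congruent modulo $\pi$ to a unit times $u\tau^{11}$. Its linear term is $-\zeta^{-1}\pi\tau$, so
$$\gamma-\tau=\tau(\pi v_1-u\tau^{10}v_2)$$
with units $v_1,v_2\in B[[\tau]]$. Take $a=\tau(v_2/v_1)^{1/10}$.
\end{proof}

A second family of deformations comes from flopping the zero section.

\begin{lemma}\label{flop}
Let $X=Y_c$. There is an involution $\iota$ of $\Def_X$ with the following properties.
\begin{itemize}
\item[(i)] It commutes with the automorphisms of $X$ preserving $E$, and does not change the value of $\lambda$ on their liftings.
\item[(ii)] It fixes every deformation to which $\calO_X(E)$ lifts.
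\item[(iii)] It acts on the tangent space as the reflection in $c_1(E)$.
\end{itemize}
\end{lemma}

\begin{proof}
Contract $E$ to a node of a surface $\bar X$. A deformation $X_A$ blows down to a deformation $\bar X_A$, with a local equation $x_1x_2=x_3^2-d$ at the node, where $d\in\frakm_A$. We use Artin's theorem on simultaneous resolutions for a node in odd characteristic (\cite{Ar1}; see also \cite{SB}). It says that the functor of simultaneous resolutions of $\bar X_A$, on test rings over $A$, is represented by $A[s]/(s^2-d)$. The universal resolution is locally pulled back from the blow-up of the ideal $(x_1,x_3-s)$ on $x_1x_2=x_3^2-s^2$ over $W[s]$. On this model one sees that the curve $E$ lifts exactly when $s=0$.

The conjugation $s\mapsto-s$ is the canonical involution of an algebra of rank 2, so it is independent of all choices. Define $\iota(X_A)$ to be the resolution of $\bar X_A$ conjugate to $X_A$. This construction is canonical and changes nothing outside $E$, which gives (i). If $\calO_X(E)$ lifts, then so does $E$, because $H^1(X,\calO_X(E))=0$. This gives (ii).

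By (ii), $\iota$ fixes the hyperplane $c_1(E)^\perp$ of the tangent space. The resolution $s=\delta$ of $\bar X\otimes k[\delta]$ is a non-zero tangent vector $\xi$ with $\iota(\xi)=-\xi$. It lies in the kernel of the restriction $H^1(X,\Omega^1)\to H^1(X\setminus E,\Omega^1)$. This kernel is a quotient of $\varinjlim H^0(\Omega^1(nE)/\Omega^1)$. As $\Omega^1_X|_E$ is an extension of $\calO(-2)$ by $\calO(2)$, its dimension is at most 1. It contains $c_1(E)$, which has square $-2\neq0$. So $\xi$ is a multiple of $c_1(E)$, and (iii) follows.
\end{proof}

\begin{proposition}\label{lower}
For the pair $(Y_c,g)$ there is a surjection of $W$-algebras
$$R_g\to R':=B[[a,b]]/\bigl(ab,\ a(\pi-ua^{10}),\ b(\pi-ub^{10})\bigr)$$
sending $\lambda(g)$ to $\zeta$. The locus in $R'$ over which $e$ lifts is $b=0$.
\end{proposition}

\begin{proof}
Lemma \ref{twist} gives a deformation of $(Y_c,g)$ over $R'/(b)$. Applying $\iota$ and renaming $a$ as $b$, we get one over $R'/(a)$. Both have $\lambda(g)=\zeta$, and both restrict to $J$ over $B$ by Lemma \ref{flop}(ii). Since $R'=R'/(b)\times_BR'/(a)$, they define a homomorphism $R_g\to R'$.

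For surjectivity we must show that the images of the tangent vectors $\partial_\pi,\partial_u,\partial_a,\partial_b$ in $H^1(\Omega^1)$ are linearly independent. The vector $\partial_a$ is represented, up to a non-zero scalar, by $t^{-1}$ times the vertical vector field dual to $dx/2y$. The 2-form turns this cocycle into $dt/t$. Hence $\partial_a$ is a non-zero multiple of $c_1(e)$. By Lemma \ref{flop}(iii), $\partial_b$ is a non-zero multiple of $c_1(f)$. Both $e$ and $f$ lift along $\partial_u$, so $\partial_u$ is orthogonal to these two classes. Among the four vectors, only $\partial_\pi$ changes $\lambda(g)$. It remains to see that $\partial_u\ne0$.

A trivialization of $\partial_u$ would respect the fibration and the section. As in Lemma \ref{K}, it would be given by a substitution $t_i\mapsto t_i+\delta l_i$, with linear forms $l_i$, which fixes $t_0t_1^{11}-t_0^{11}t_1$ and takes $ct_0^8$ to $(c+\delta)t_0^8$. The first condition reads $l_0t_1^{11}=l_1t_0^{11}$. So $l_0=l_1=0$, and the second condition fails.

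Finally, $e$ lifts over $b=0$ and does not lift along $\partial_b$. So the equation of its lifting locus is a unit times $b$.
\end{proof}

\section{A crystalline representation}

In this section and the next, $X$ is any K3 surface over $k$ with an automorphism $g$ of order 11, and $L=\Pic(X)^g$. We need the following results of \cite{DK}.
\begin{itemize}
\item[(A)] $X$ has a $g$-invariant elliptic pencil with irreducible fibres. For $l\ne11$ we have $\rank L=\dim H^2(X,\bbQ_l)^g=2$ (Lemma 2.3 and its proof).
\item[(B)] If the pencil has a $g$-invariant section, then $(X,g)\cong(Y_c,g)$ for some $c$, and no subgroup $M_{11}$ or $M_{22}$ of $\Aut(X)$ contains $g$ (Proposition 2.1 and Theorem 1.1).
\item[(C)] Let $G$ be a finite symplectic group containing $g$. Then $G$ is in the list \eqref{five}. If $G\ne\langle g\rangle$, the normalizer of $\langle g\rangle$ in $G$ is $11:5$. The trace of an element of $G$ on $H^*(X,\bbQ_l)$ is the number of letters fixed by an element of $M_{23}\subset M_{24}$ of the same order (Theorem 1.1, Corollary 4.4 and Proposition 3.4).
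\end{itemize}
By (A) and (C), $\Pic(X)^G=L$ for the first three groups in \eqref{five}, and $\Pic(X)^G$ has rank 1 for the two Mathieu groups.

Let $H=H^2_{\rm cris}(X/W)$, with Frobenius $\varphi$. We recall its properties from \cite[\S1]{Og1}. It is free of rank 22 with a perfect symmetric pairing, and $(\varphi v,\varphi v')=p^2\sigma((v,v'))$. The Hodge filtration on $H/pH=H^2_{\rm dR}(X)$ consists of an isotropic line $\Fil^2$ and of $\Fil^1=(\Fil^2)^\perp$. The subspace $\Fil^i$ is the image of $\varphi^{-1}(p^iH)$. The map $\Pic(X)/p\to H/pH$ is injective, and $\varphi=p$ on $\Pic(X)$.

\begin{lemma}\label{types}
The lattice $L$ has a basis $e,f$ with $e^2=f^2=0$ and $e\cdot f\in\{1,11\}$, and $H^g=L\otimes W$. If $e\cdot f=1$, then $(X,g)\cong(Y_c,g)$ for some $c$.
\end{lemma}

\begin{proof}
By (A), $L$ contains an isotropic line, and hence two. Let $e,f$ be their primitive generators in the closure of the positive cone. We shall use that an even unimodular isotropic lattice of rank 2 over a discrete valuation ring is spanned by primitive generators of its two isotropic lines.

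For $l\ne11$, the submodule $L\otimes\bbZ_l$ is saturated in $H^2(X,\bbZ_l(1))$, so it is the module of $g$-invariants. This is an orthogonal summand and hence unimodular. Thus $e,f$ is a basis of it and $l$ does not divide $e\cdot f$.

The module $H^g$ has rank 2, since the Lefschetz formula gives the same traces in crystalline and $l$-adic cohomology. Put $\nu=\sum_{i=0}^{10}g^i$. The dual lattice of $H^g$ is the image of $H$ under the projector $\nu/11$, so it lies in $\frac1{11}H^g$. The discriminant of $H^g$ is $-(e\cdot f)^2$ up to a square, so it has even valuation. Hence the form on $H^g$ is either unimodular or 11 times a unimodular form. As $e$ and $f$ are primitive in $H$, they form a basis of $H^g$. This proves the first assertion.

Suppose that $e\cdot f=1$. We may take $e$ to be the class of the invariant pencil. The root $f-e$ is effective and has degree 1 on the fibres, which are irreducible. So it is the class of a section plus $n$ fibres, and taking squares gives $n=0$. This section is $g$-invariant, and (B) applies.
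\end{proof}

We say that $(X,g)$ has \emph{type $U$} or \emph{type $U(11)$}, according to $L$.

\begin{lemma}\label{module}
\begin{itemize}
\item[(i)] In type $U$ we have $H=(L\otimes W)\perp T$, where $T$ is free of rank $2$ over $W[g]/(\Phi(g))$, and $\Fil^2\subset T/pT$.
\item[(ii)] In type $U(11)$ the module $H$ is free over the group ring $W[\langle g\rangle]$. It has a basis $e',f'$ with
$$\nu e'=e,\quad\nu f'=f,\quad(e',e)=(f',f)=0,\quad(e',f)=(f',e)=1.$$
The line $\Fil^2$ is spanned by $\alpha e+\beta f$ for some $\alpha,\beta\in k^*$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The complement $T$ of the unimodular lattice $H^g$ has rank 20. It is a torsion free module over the discrete valuation ring $W[g]/(\Phi(g))$. The line $\Fil^2$ is orthogonal to $e$ and $f$ because they lie in $\Fil^1$.

(ii) As $H^g$ is a direct summand of $H$, there are $e',f'$ with the stated pairings. Then $\nu e'=e$, since both vectors lie in $H^g$ and have the same products with $e$ and $f$. Likewise $\nu f'=f$. Modulo $p$, the map $W[\langle g\rangle]^2\to H$ defined by $e',f'$ is injective on the socle, and hence injective. Both modules have rank 22, so it is an isomorphism. In particular $\Fil^2\subset(H/pH)^g=ke+kf$.

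Suppose that $e$ spans $\Fil^2$. Then some vector $v=e+pv'$ satisfies $\varphi v\in p^2H$. Hence $(v,v)\in p^2W$, and $e^2=0$ gives $(e,v')\in pW$. So $v'$ reduces into $\Fil^1$, that is, $\varphi v'\in pH$. Now $pe=\varphi v-p\varphi v'\in p^2H$, although $e$ is primitive. The same argument applies to $f$.
\end{proof}

For a finite group $G\subset\Aut(X)$ and a test ring $A$, let $\calQ_G(A)$ be the set of $G$-stable isotropic lines in $H\otimes A$ which lift $\Fil^2$. Here a line is a direct summand of rank 1. This is a closed subfunctor of a formal quadric. Let $Q_G$ be the ring which pro-represents it.

\begin{lemma}\label{lines}
In type $U$ we have $Q_{\langle g\rangle}\cong\Lambda[[w,a,b]]/(ab,\pi a,\pi b)$. In type $U(11)$ we have $Q_{\langle g\rangle}\cong\Lambda[[w]]$. In both cases $g$ acts on the universal line by $\zeta$.
\end{lemma}

\begin{proof}
Let $g$ act on a line lifting $\Fil^2$ by $\lambda\in1+\frakm_A$.

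In type $U$ the line is spanned by $v+ae+bf$, where $a,b\in\frakm_A$ and $v\in T\otimes A$ is non-zero modulo $\frakm_A$. The eigenvector condition says that $gv=\lambda v$ and $(\lambda-1)a=(\lambda-1)b=0$. It implies $\Phi(\lambda)=0$, so $A$ is a $\Lambda$-algebra. The $\lambda$-eigenspace of $A[g]/(\Phi(g))$ is freely generated by the polynomial $\Phi(g)/(g-\lambda)$. So the $\lambda$-eigenspace of $T\otimes A$ is the base change of the $\zeta$-eigenspace of $T\otimes\Lambda$. The latter is a summand of rank 2, and is totally isotropic because $\zeta^2\neq1$ in the domain $\Lambda$. Thus $v$ depends, up to a scalar, on one free parameter $w$, and the line is isotropic if and only if $ab=0$.

In type $U(11)$ we have $\lambda^{11}=1$, and the $\lambda$-eigenvectors are the vectors
$$v=\sum_{i=0}^{10}\lambda^{-i}g^iv_0,\qquad v_0=\alpha e'+\beta f',\quad\alpha,\beta\in A.$$
Such a vector reduces to $\alpha e+\beta f$, so $\alpha$ and $\beta$ are units by Lemma \ref{module}. We compute
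$$(v,v)=\sum_i\lambda^{-2i}(v_0,v)=\Phi(\lambda)(v_0,v),\qquad(v_0,v)\equiv2\alpha\beta\pmod{\frakm_A}.$$
So the line is isotropic if and only if $\Phi(\lambda)=0$. The ratio $\alpha/\beta$ supplies the parameter $w$.
\end{proof}

To compare $Q_G$ with $R_G$ we use the crystalline local Torelli theorem \cite{De,LZ}. Let $A'\to A$ be a small extension of test rings and $X_A$ a deformation of $X$. The free $A'$-module $H^2_{\rm cris}(X_A/A')$ lifts $H^2_{\rm dR}(X_A/A)$ with its pairing. The theorem says that the Hodge filtration gives a bijection, functorial in $X_A$, from the liftings of $X_A$ over $A'$ to the isotropic lines in this module which lift $\Fil^2H^2_{\rm dR}(X_A/A)$. The proof of (ii) below is the usual argument for local models; compare \cite{RZ}.

\begin{proposition}\label{model}
Let $G\subset\Aut(X)$ be a finite group containing $g$.
\begin{itemize}
\item[(i)] There is a surjection $Q_G\to R_G/\frakm^3$ which is bijective on tangent spaces.
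\item[(ii)] In type $U(11)$ we have $R_G\cong Q_G$, and $\lambda$ corresponds to the character of $G$ on the universal line.
\end{itemize}
\end{proposition}

\begin{proof}
(i) The maximal ideal of $R_G/\frakm^3$ has nilpotent divided powers, given by $x^{[2]}=x^2/2$ and $x^{[n]}=0$ for $n\ge3$. They are compatible with those of $pW$. So the de Rham cohomology of the universal deformation over this ring is $G$-equivariantly isometric to $H\otimes R_G/\frakm^3$. Its Hodge line defines a map $Q_G\to R_G/\frakm^3$. By the local Torelli theorem this map is bijective on $k[\delta]$-points, and hence surjective.

(ii) Elements of 11-power order are symplectic, so $\langle g\rangle$ is a Sylow subgroup of $G$ by (C). By Lemma \ref{module}, $H$ is therefore a projective $W[G]$-module.

Let $A'\to A$ be a surjection of test rings, and $H'$ a free $A'$-module with an action of $G$ and a perfect invariant symmetric form. We claim that every equivariant isometry $H\otimes A\to H'\otimes A$ lifts to one over $A'$. By projectivity it lifts to an equivariant isomorphism $j$. If $j^*$ is the adjoint, then $j^*j$ is equivariant, self-adjoint and reduces to 1. So $j(j^*j)^{-1/2}$ is the required isometry.

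By the claim, the isometry in (i) lifts over all of $R_G$. This gives a morphism $\Def_X^G\to\calQ_G$ which is bijective on tangent spaces. Let $A'\to A$ be small, and let $X_A\in\Def^G_X(A)$ have image $q$. Suppose that $q$ lifts to $q'\in\calQ_G(A')$. Lift the isometry $H\otimes A\cong H^2_{\rm dR}(X_A/A)$ to an equivariant isometry $H\otimes A'\cong H^2_{\rm cris}(X_A/A')$. The image of $q'$ is a $G$-stable isotropic line, so it defines a lifting of $X_A$ with its action. The liftings of $X_A$ and those of $q$ are then torsors under the two tangent spaces, and so correspond bijectively. Induction on the length finishes the proof.
\end{proof}

\section{Determination of Deformation Rings}

In this section we prove Theorem \ref{rings}. In type $U$ the rings $R_g$ and $Q_{\langle g\rangle}$ are different. However, their agreement to second order leaves room for no deformations beyond those of Section 2.

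\begin{proposition}\label{Rg}
We have $R_g\cong R'$ in type $U$, and $R_g\cong\Lambda[[w]]$ in type $U(11)$. In both cases $\lambda(g)$ corresponds to $\zeta$.
\end{proposition}

\begin{proof}
Type $U(11)$ follows from Lemma \ref{lines} and Proposition \ref{model}(ii).

In type $U$, the same lemma and Proposition \ref{model}(i) show that $R_g$ has a tangent space of dimension 4, and that $R_g/\frakm^3$ has length at most $1+4+7=12$. The ring $R'$ has a tangent space of dimension 4, and $R'/\frakm^3$ has length exactly 12. So the surjection $R_g\to R'$ of Proposition \ref{lower} is an isomorphism modulo $\frakm^3$.

Treat $\pi$ as a variable, and let $\frakn$ be the maximal ideal of the power series ring $W[[\pi,u-\tilde c,a,b]]$. Then $R'$ is the quotient of this ring by the ideal $I'$ generated by
$$r_0=\Phi(1+\pi),\quad r_1=ab,\quad r_2=a(\pi-ua^{10}),\quad r_3=b(\pi-ub^{10}).$$
Lifting the four variables to $R_g$ presents $R_g$ as the quotient by an ideal $I\subset I'$. We have just seen that $I+\frakn^3=I'+\frakn^3$, so $I'=I+(I'\cap\frakn^3)$.

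Suppose that $\sum q_ir_i\in\frakn^3$. Its constant term $11q_0(0)$ is divisible by $11^3$, so $q_0\in\frakn$. Modulo 11 we have $r_0=\pi^{10}$, and the quadratic part of the sum is
$$q_1(0)ab+q_2(0)a\pi+q_3(0)b\pi .$$
This must vanish, so $q_1,q_2,q_3\in\frakn$. Hence $I'\cap\frakn^3\subset\frakn I'$, and Nakayama's lemma gives $I=I'$.
\end{proof}

\begin{proposition}\label{algebraic}
The universal deformation of $(X,g)$ is the completion of a projective K3 surface over $R_g$.
\end{proposition}

\begin{proof}
The ring $R_g$ is reduced. Its quotients by minimal primes $\frakp$ have the form $\Lambda[[w]]$ or $B[[a]]/(\pi-ua^{10})$. Each is a regular local ring of dimension 2, with uncountably many local $\Lambda$-homomorphisms to the discrete valuation ring $V=\Lambda[\pi^{1/110}]$.

Let $h\in L$ be ample, and let $\rho_n\in R_g$ be an equation of the locus over which $p^nh$ lifts. A homomorphism $R_g/\frakp\to V$ gives a formal lifting of $X$ on whose 2-form $g$ acts by $\zeta\ne1$. Under the Berthelot--Ogus isomorphism, the $g$-invariant class of $h$ is orthogonal to this form, so it lies in $\Fil^1$. By \cite[Theorem 3.8]{BO}, this implies that some $p^nh$ lifts over $V$.

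So there is an $n$ for which infinitely many of these homomorphisms kill $\rho_n$. This forces $\rho_n\in\frakp$. Since $\rho_n$ divides $\rho_{n+1}$ and $R_g$ is reduced, $\rho_n=0$ for large $n$. Now apply Grothendieck's existence theorem.
\end{proof}

\begin{proposition}\label{RG}
Let $G\neq\langle g\rangle$ be a finite symplectic group containing $g$. Then $R_G$ is as stated in Theorem \ref{rings}. If $G$ is a Mathieu group, then the ample generator $h$ of $\Pic(X)^G$ spans $\Fil^2$.
\end{proposition}

\begin{proof}
By (C), $g$ lies in the commutator subgroup of $G$. So $\lambda(g)=1$ in $R_G$, and $R_G$ is a quotient of the $k$-algebra $R_g/(\pi)$.

Assume type $U(11)$, so that $R_G\cong Q_G$. The lines on which $g$ acts trivially lie in $L\otimes A$. The groups $11:5$ and $L_2(11)$ act trivially on $L$, so for them $R_G=R_g/(\pi)=k[[w]]$. A Mathieu group is perfect, so a line stable under it lies in $(H\otimes A)^G$. By projectivity this module is $H^G\otimes A$, which is spanned by $h$. Thus $h$ spans $\Fil^2$, the set $\calQ_G(A)$ has at most one element, and $R_G=k$.

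Assume type $U$. By (B), $G$ is not a Mathieu group, so it fixes $e$ and $f$. By Lemma \ref{K} and (C), it lies in $\SL_2(\bbF_{11})/(\pm1)$ and contains the element $\theta$ of \eqref{theta}. In particular $c=0$. By Lemmas \ref{twist}(i) and \ref{flop}(i), the action of $G$ lifts over both branches of $R_g/(\pi,u)=k[[a,b]]/(ab)$. Hence the kernel of $R_g/(\pi)\to R_G$ is contained in $(u)$. On the other hand, $\theta$ multiplies the non-zero tangent vector $\partial_u$ by $\eta^{\pm4}\ne1$. So the kernel contains an element which is non-zero on $\partial_u$. Such an element is a unit times $u$, and $R_G=k[[a,b]]/(ab)$.
\end{proof}

Theorem \ref{rings} follows from Lemma \ref{types} and Propositions \ref{lower}, \ref{Rg}, \ref{algebraic} and \ref{RG}. For Theorem \ref{all} we also need the following.

\begin{lemma}\label{nonsympl}
Let $G\subset\Aut(X)$ be a finite group containing $g$, and $G_s$ its symplectic subgroup. Then one of the following holds.
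\begin{itemize}
\item[(i)] $G=G_s$ is $M_{11}$ or $M_{22}$.
\item[(ii)] $G$ embeds in $L_2(11)\times C_2$ or $\PGL_2(\bbF_{11})$.
\item[(iii)] $G$ embeds in $K$, and $[G:G_s]$ is divisible by $3$ or $4$.
\end{itemize}
If $G$ is not cyclic, then $g$ lies in its commutator subgroup.
\end{lemma}

\begin{proof}
The group $G$ preserves $\Pic(X)^{G_s}$. If $G_s$ is a Mathieu group, then $G$ fixes $h$, which spans $\Fil^2$. So $G=G_s$, as was shown by another method in \cite{Fr}.

Otherwise $G$ preserves $L$ and permutes $e$ and $f$. In type $U$ only one of these classes is nef. So $G\subset K$, and $[G:G_s]$ divides 12. In type $U(11)$ an element fixing $e$ and $f$ acts trivially on $\Fil^2$, so $[G:G_s]\le2$. The groups containing $C_{11}$, $11:5$ or $L_2(11)$ with index 2 are the products with $C_2$, the dihedral group of order 22, the affine group of $\bbF_{11}$, and $\PGL_2(\bbF_{11})$. They all satisfy (ii).

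The last assertion follows from (C) if $G_s\ne\langle g\rangle$. If $G_s=\langle g\rangle$, then $G/G_s$ is cyclic of order prime to 11. So either $g$ is central and $G$ is cyclic, or the commutator subgroup is $\langle g\rangle$.
\end{proof}

\section{Fields of Definition}

In this section $k=\bar\bbF_{11}$. The surface $Y=Y_0$ is the unique supersingular K3 surface of Artin invariant 1 \cite[Remark 2.7]{DK}. Its Picard lattice is the unique even lattice of signature $(1,21)$ with discriminant group $\Delta\cong(\bbZ/11)^2$ \cite{RS}. The quadratic form on $\Delta$ is anisotropic.

\begin{lemma}\label{semi}
The action on $\Pic(Y)$ gives a bijection from the $\sigma^n$-linear automorphisms of $Y$ to the isometries which preserve the ample cone and have determinant $(-1)^n$ on $\Delta$. If $n>0$, and such an isometry has finite order and commutes with a finite group $G\subset\Aut(Y)$, then $G$ acts on a model of $Y$ over $\bbF_{11^n}$.
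\end{lemma}

\begin{proof}
The kernel of $\Pic(Y)\otimes k\to H^2_{\rm dR}(Y)$ is one of the two isotropic lines of $(11\Pic(Y)^\vee/11\Pic(Y))\otimes k\cong\Delta\otimes k$ \cite{Og1}. These lines are interchanged by $\sigma$, and an isometry interchanges them if and only if it has determinant $-1$. A semilinear automorphism preserves the kernel, which gives the condition on the determinant.

For $n=0$ the bijection is Ogus's Torelli theorem \cite{Og2}: an isometry preserving the ample cone and this kernel comes from a unique automorphism. The general case follows by composing with powers of the $\sigma$-linear automorphism $\sigma_Y$ given by the equation \eqref{Yc}.

In the last assertion, the corresponding $\sigma^n$-linear automorphism commutes with $G$, and a power of it equals a power of $\sigma_Y$. Both statements follow from injectivity. So it defines a continuous descent datum for $Y$ with its action, which is effective because $Y$ is projective.
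\end{proof}

\begin{proposition}\label{exist}
The groups $M_{11}$ and $\PGL_2(\bbF_{11})$ act on K3 surfaces over $\bbF_{11}$. The group $M_{22}$ acts on a K3 surface over $\bbF_{121}$.
\end{proposition}

\begin{proof}
Kond\=o \cite{Ko} showed that $M_{22}$ acts on $Y$. Apply Lemma \ref{semi} with $n=2$ to the identity of $\Pic(Y)$.

For each of the other two groups $G$ we construct the following data:
\begin{itemize}
\item an even lattice of signature $(1,21)$ with discriminant group $\Delta\cong(\bbZ/11)^2$, and a vector $h$ of positive square orthogonal to no root;
\item a faithful action of $G$ fixing $h$, with determinant 1 on $\Delta$;
\item an involution $\psi$ fixing $h$ and commuting with $G$, with determinant $-1$ on $\Delta$.
\end{itemize}
Using the Weyl group and $\pm1$, we can identify the lattice with $\Pic(Y)$ so that $h$ is ample. Lemma \ref{semi}, for $n=0$ and then $n=1$, gives the result.

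Following \cite{Ko}, we start from the negative definite Niemeier lattice $N$ with roots $\pm r_1,\dots,\pm r_{24}$. It is generated by the $r_i$ and the half-sums $\frac12\sum r_i$ over the words of the Golay code. Fix complementary dodecads $\calD,\calD'$ with half-sums $d,d'$. Fix distinct letters $i,j\in\calD$ and $i',j'\in\calD'$. The lattices $\langle r_i,d\rangle$ and $\langle r_{i'},d'\rangle$ have determinant 11. For a subgroup $G'\subset M_{24}$ the lattice $N_{G'}$ has no roots. The projection $\bar r_m$ of $r_m$ to $N_{G'}\otimes\bbQ$ lies in $N_{G'}^\vee$ and has square $-2+2/n$, where $n$ is the length of the orbit of $m$. The facts on subgroups of $M_{24}$ used below are in \cite{Atlas}.

\medskip\noindent
Case 1. $G=M_{11}$ is the stabilizer of $\calD$ and $i$.

\medskip
Its orbits have lengths $1,11,12$, and $N^G=\langle r_i,d\rangle\perp\langle d'\rangle$ with $d'^2=-6$. So the discriminant group of $N_G$ has order 66. It is generated by $\bar r_j$, of order 11, and $\bar r_{j'}$, of order 6 and square $-11/6$. Let $h^2=66$, and adjoin to $\bbZ h\perp N_G$ the isotropic vector $h/6+\bar r_{j'}$. We obtain an even lattice in which $h^\perp=N_G$. Its discriminant group has the basis $h/11$, $\bar r_j$, and $G$ acts trivially on it.

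Let $\psi$ fix $h$, and act on $N_G$ by changing the signs of the $r_m$ with $m\in\calD$. This sign change lies in the Weyl group of $N$ and commutes with $G$. It fixes $\bar r_{j'}$ and negates $\bar r_j$. So $\psi$ has the required properties.

\medskip\noindent
Case 2. $G=\PGL_2(\bbF_{11})$ is the stabilizer of the pairs $\{\calD,\calD'\}$ and $\{i,i'\}$.

\medskip
Its subgroup $G'=L_2(11)$ has orbits of lengths $1,11,1,11$, and the other elements interchange $\calD$ and $\calD'$. We have $N^{G'}=\langle r_i,d\rangle\perp\langle r_{i'},d'\rangle$. So the discriminant group of $N_{G'}$ is $(\bbZ/11)^2$, with the orthogonal basis $\bar r_j,\bar r_{j'}$ of vectors of square $-20/11$. Let $G$ act trivially on $U(11)=\langle e,f\rangle$. Adjoin to $U(11)\perp N_{G'}$ the vector
$$\tfrac3{11}(e+f)+\bar r_j+\bar r_{j'},$$
which has square $-2$ and whose class is $G$-invariant. We obtain an even lattice whose discriminant group has the basis $(e-f)/11$, $\bar r_j-\bar r_{j'}$. For $h=e+f$ the complement $h^\perp=\bbZ(e-f)\perp N_{G'}$ has no roots.

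Let $\psi$ interchange $e$ and $f$ and act trivially on $N_{G'}$. It preserves the lattice, commutes with $G$, and has determinant $-1$ on $\Delta$. The elements of $G\setminus G'$ also have determinant $-1$ on $\Delta$. Composing each of them with $\psi$, we obtain a faithful action of $G$ with determinant 1, as required.
\end{proof}

The group $M_{22}$ behaves differently.

\begin{proposition}\label{even}
Let $G=M_{22}$ act on a K3 surface $X$ over $k$. If a $\sigma^n$-linear automorphism of $X$ commutes with $G$, then $n$ is even.
\end{proposition}

\begin{proof}
The action is symplectic because $G$ is perfect. The subgroup $M_{21}$ has order prime to 11 and is not in Mukai's list, so $X\cong Y$ by \cite[Theorem 1.1]{OS}. By (C), $\Pic(X)\otimes\bbQ$ is the doubly transitive permutation representation of degree 22. So the complement of the ample generator $h$ of $\Pic(X)^G$ is absolutely irreducible.

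Suppose that $n$ is odd. The induced isometry $\psi$ fixes $h$, and it is non-trivial by Lemma \ref{semi}. Hence $\psi=-1$ on $h^\perp$. Let $g\in G$ have order 11. By (B) and Lemma \ref{types}, $L\cong U(11)$. The isometry $\psi$ acts non-trivially on $L$ and preserves the positive cone, so it interchanges $e$ and $f$. Therefore
$$h=e+f,\qquad h^2=22,\qquad\dim H^0(X,h)=13.$$

Since 13 is prime to $\#G$, the projective action of $G$ on $H^0(X,h)$ can be linearized. The group $M_{21}=L_3(4)$ contains $\bbF_4^2\rtimes\SL_2(\bbF_4)$, which permutes the 15 non-trivial characters of $\bbF_4^2$ transitively. So $\bbF_4^2$ acts trivially on a representation of dimension 13, and then so does the simple group $G$. Thus the rational map defined by $|h|$ is $G$-invariant.

The fixed part of $|h|$ is $G$-invariant, so its class is a multiple of $h$, and it must be zero. As $h$ is primitive, $|h|$ is not composed with a pencil. Hence the map is generically finite of degree at most $22<\#G$, a contradiction.
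\end{proof}

\section{Proof of the Main Theorem}

Let $X$ be a K3 surface over $S$. The locus in $S$ over which a given automorphism is the identity is a closed subscheme of finite presentation. It is also open, because the fibres have no vector fields. So an action over a connected base is faithful on every geometric fibre. Locally on $S$, the surface and the action of a finite group descend to a base of finite type over $\bbZ$. After removing some components of that base, the descended action is again faithful on all fibres.

\begin{lemma}\label{cyclotomic}
If $S$ is connected and $g\in\Aut(X/S)$ has order $11$, then $\Phi(\lambda(g))=0$ in $\calO(S)$.
\end{lemma}

\begin{proof}
We may assume that $S$ is of finite type over $\bbZ$, and check the equality in the local ring of each closed point. If the residue characteristic is not 11, then $g$ is not symplectic on the fibre \cite[Theorem 1.1]{DK}. So $\lambda(g)-1$ is a unit, and the equality follows from $\lambda(g)^{11}=1$. If the residue characteristic is 11, the completed strict henselization of the local ring receives a classifying map from $R_g$. The equality holds there by Proposition \ref{Rg}, and it descends by faithful flatness.
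\end{proof}

\begin{lemma}\label{sqrt}
If $S$ is a connected $\bbF_{11}$-scheme and $G=M_{22}$ acts on $X$ over $S$, then $-1$ is a square in $\calO(S)$.
\end{lemma}

\begin{proof}
Let $k=\bar\bbF_{11}$. Let $\Sigma$ be the set of K3 surfaces over $k$ with an action of $G$, up to equivariant isomorphism. The Galois group of $k/\bbF_{11}$ acts on $\Sigma$ with open stabilizers, and all orbits have even length by Proposition \ref{even}. So we can choose a Galois equivariant map $\Sigma\to\{\pm\sqrt{-1}\}\subset k$.

We claim that every geometric fibre over $S_k=S\otimes k$ is the base change of a member of $\Sigma$, and that this member is a locally constant function on $S_k$. The member is unique, since an isomorphism over an extension of $k$ specializes to one over $k$. For the rest of the claim we may assume that $S$ is of finite type over $\bbF_{11}$. At a closed point of $S_k$ the family with its action is formally constant, because $R_G=k$. By Grothendieck's existence theorem and Artin approximation it is constant over an \'etale neighbourhood of the point. These neighbourhoods cover $S_k$, and the claim follows.

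The composite $S_k\to\Sigma\to\{\pm\sqrt{-1}\}$ is locally constant and Galois equivariant. It is therefore a Galois invariant regular function on $S_k$, that is, an element of $\calO(S)$. Its square is $-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $G$ acts symplectically, and let $g\in G$ have order 11. Lemma \ref{cyclotomic} gives $11=\Phi(1)=0$. By (C), applied to a geometric fibre, $G$ is in the list \eqref{five}. If $G\cong M_{22}$, then $-1$ is a square by Lemma \ref{sqrt}.

Conversely, $L_2(11)$ and its subgroups act symplectically on $Y_0$ over $\bbF_{11}$ by Lemma \ref{K}. By Proposition \ref{exist}, $M_{11}$ acts over $\bbF_{11}$ and $M_{22}$ acts over $\bbF_{121}=\bbF_{11}[\sqrt{-1}]$. These two actions are symplectic because the groups are perfect. It remains to change the base to $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{all}]
Suppose that $G$ acts on $X$. Choose $g\in G$ of order 11 and a geometric fibre of characteristic 11. We shall use the following consequence of connectedness. If a root of unity in $\calO(S)$ has order invertible on $S$, and has order $n$ at one point, then it is a root of the $n$th cyclotomic polynomial.

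Assume that $G$ is cyclic. By the Main Theorem of \cite{Ke}, its order is 11, 22, 33 or 66. By Lemma \ref{cyclotomic}, $\Phi$ has a root. An element of order 3 in $G$ is not symplectic on the fibre, as no group in \eqref{five} has an element of order 33. So its $\lambda$ is a root of $T^2+T+1$. This is case (i).

Assume that $G$ is not cyclic. Then $\lambda(g)=1$ by Lemma \ref{nonsympl}, so $11=0$ by Lemma \ref{cyclotomic}. In the first two cases of Lemma \ref{nonsympl} we are done, using Lemma \ref{sqrt} for $M_{22}$. In the third case, $G$ has an element of order prime to 11 whose $\lambda$ has order 3 or 4 on the fibre. This $\lambda$ generates a copy of $\bbF_{121}$ in $\calO(S)$, and we are in case (iii).

Conversely, the differences of the roots of $P$ are cyclotomic units. So $y^2=x^3+P(t)$ defines a K3 surface over $\bbZ[\zeta,1/6]$. Its automorphism $t\mapsto\zeta t+1$ commutes with $y\mapsto-y$ and with the multiplication of $x$ by a cube root of unity. This realizes (i). The group $L_2(11)\times C_2$ acts on $Y_0$ over $\bbF_{11}$, with $C_2$ changing the sign of $y$. The other groups in (ii) and (iii) are realized by Lemma \ref{K} and Proposition \ref{exist}.
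\end{proof}

\begin{remark}
The symplectic deformations of $(Y_c,g)$ are classified by the ring
$$R_g/(\pi)=k[[u-c,a,b]]/(ab,\ ua^{11},\ ub^{11}).$$
So the family \eqref{Yc} appears with multiplicity 21, and two further branches, both carrying $L_2(11)$, pass through $Y_0$. Along the $b$-axis the invariant elliptic pencil does not extend even to first order. Thus the list of groups in \cite{DK} remains valid in families, but the invariant pencil need not survive.
\end{remark}

\begin{remark}\label{tame}
If $\#G$ is prime to 11, the action of $G$ on $\Def_X$ can be linearized, so $R_G$ is a power series ring over $W$. A symplectic action then lifts to a symplectic action over every $W/11^n$. This applies to the action of $M_{21}$ on $Y_0$. By contrast, no automorphism of order 11 lifts to $W/11^2$, since $\Phi$ has no root in that ring.
\end{remark}

\begin{remark}
In Theorem \ref{all} the invertibility of 6 is used only for the cyclic groups. We do not know whether a K3 surface over $\bbZ[\zeta]$ itself can have an automorphism of order 11.
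\end{remark}

\begin{thebibliography}{99}

\bibitem{Ar1} M. Artin, \emph{Algebraic construction of Brieskorn's resolutions}, J. Algebra {\bf 29} (1974), 330--348.

\bibitem{Ar2} M. Artin, \emph{Supersingular K3 surfaces}, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 7} (1974), 543--567.

\bibitem{BO} P. Berthelot, A. Ogus, \emph{F-isocrystals and de Rham cohomology. I}, Invent. Math. {\bf 72} (1983), 159--199.

\bibitem{Atlas} J. Conway, R. Curtis, S. Norton, R. Parker, R. Wilson, \emph{Atlas of finite groups}, Oxford Univ. Press, 1985.

\bibitem{De} P. Deligne (with L. Illusie), \emph{Rel\`evement des surfaces K3 en caract\'eristique nulle} and \emph{Cristaux ordinaires et coordonn\'ees canoniques}, in: Surfaces alg\'ebriques, Lecture Notes in Math. {\bf 868}, Springer, 1981, 58--137.

\bibitem{DK} I. Dolgachev, J. Keum, \emph{K3 surfaces with a symplectic automorphism of order 11}, J. Eur. Math. Soc. {\bf 11} (2009), 799--818; arXiv:math/0602518.

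\bibitem{Fr} S. Friesen, \emph{Extensions of maximal symplectic groups acting on the superspecial K3 surface in characteristic $p$}, arXiv:2606.25724.

\bibitem{Ke} J. Keum, \emph{Orders of automorphisms of K3 surfaces}, Adv. Math. {\bf 303} (2016), 39--87.

\bibitem{Ko} S. Kond\=o, \emph{Maximal subgroups of the Mathieu group $M_{23}$ and symplectic automorphisms of supersingular K3 surfaces}, Int. Math. Res. Not. (2006); arXiv:math/0511286.

\bibitem{LZ} A. Langer, T. Zink, \emph{Grothendieck--Messing deformation theory for varieties of K3 type}, Tunis. J. Math. {\bf 1} (2019), 455--517.

\bibitem{Ma} Y. Matsumoto, \emph{Extendability of automorphisms of K3 surfaces}, arXiv:1611.02092.

\bibitem{OZ} K. Oguiso, D.-Q. Zhang, \emph{K3 surfaces with order 11 automorphisms}, arXiv:math/9907020.

\bibitem{Og1} A. Ogus, \emph{Supersingular K3 crystals}, Ast\'erisque {\bf 64} (1979), 3--86.

\bibitem{Og2} A. Ogus, \emph{A crystalline Torelli theorem for supersingular K3 surfaces}, in: Arithmetic and geometry II, Progr. Math. {\bf 36}, Birkh\"auser, 1983, 361--394.

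\bibitem{OS} H. Ohashi, M. Sch\"utt, \emph{Finite symplectic automorphism groups of supersingular K3 surfaces}, arXiv:2405.06341.

\bibitem{RZ} M. Rapoport, T. Zink, \emph{Period spaces for $p$-divisible groups}, Ann. of Math. Studies {\bf 141}, Princeton Univ. Press, 1996.

\bibitem{RS} A. Rudakov, I. Shafarevich, \emph{Surfaces of type K3 over fields of finite characteristic}, J. Soviet Math. {\bf 22} (1983), 1476--1533.

\bibitem{Sch} M. Sch\"utt, \emph{K3 surfaces with an automorphism of order 11}, Tohoku Math. J. (2) {\bf 65} (2013), 515--522.

\bibitem{SOS} T. Sekiguchi, F. Oort, N. Suwa, \emph{On the deformation of Artin--Schreier to Kummer}, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 22} (1989), 345--375.

\bibitem{SB} N. Shepherd-Barron, \emph{Weyl group covers for Brieskorn's resolutions in all characteristics and the integral cohomology of $G/P$}, Michigan Math. J. {\bf 70} (2021), 587--613.

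\bibitem{St} J. Stienstra, \emph{Formal group laws arising from algebraic varieties}, Amer. J. Math. {\bf 109} (1987), 907--925.

\bibitem{WZ} B. Wang, Z. Zheng, \emph{Finite symplectic automorphism groups of K3 surfaces in characteristic seven}, arXiv:2610.25251.

\end{thebibliography}
\end{document}
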